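\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\renewcommand{\theenumi}{\rm (\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{The Fourth Moment Theorem for invariant measures of multidimensional diffusions and classification of its target distributions}
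\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Fourth Moment Theorem for vectors of multiple integrals when the target is the invariant measure of a multidimensional Pearson diffusion whose degrees are compatible with the chaos orders. Convergence in distribution is equivalent to the convergence of the first four mixed moments, and also to the asymptotic equality of the Malliavin matrix and the diffusion matrix. We then determine, in every dimension and for arbitrary diffusion matrices, all the limits that satisfy such a Malliavin criterion. They are the quotients of a finite-dimensional Gaussian measure by a partition into equidistant submanifolds, and each of them is covered by our Fourth Moment Theorem after finitely many coordinates are added. The new targets include the Wishart laws, laws attached to the isoparametric hypersurfaces of spheres, and the Gaussian $\beta$-ensembles. With four or more particles, the latter are limits of multiple integrals exactly for $\beta=1,2,4$.
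\end{abstract}

\noindent{\bf 2020 AMS Classification Numbers:} 60F05, 60H07, 60J60, 53C12.

\section{Introduction}

The Fourth Moment Theorem of Nualart and Peccati \cite{NuPe} states that normalized multiple integrals of a fixed order are asymptotically Gaussian as soon as their fourth moments tend to $3$. Nualart and Ortiz-Latorre \cite{NO} showed that this happens exactly when the norm of the Malliavin derivative becomes deterministic. Nourdin and Peccati \cite{NP} found a non-central version: convergence to a centered Gamma law is decided by four moments, and it means that $\|DF_m\|^2$ becomes an affine function of $F_m$.

Kusuoka and Tudor \cite{KT} asked how far these results extend to invariant measures of diffusions. In dimension one, they characterized convergence in total variation by comparing the squared diffusion coefficient with a conditional expectation of Malliavin derivatives. For quadratic coefficients, under some restrictions, they found that the Gaussian and Gamma laws are the only limits of multiple integrals. Other one-dimensional Pearson targets occur on more general Markov chaoses \cite{Le,ACP,BCLT}, and combinations of chi-squared variables have been treated with iterated Malliavin operators \cite{APP}.

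Much less is known for vectors. Peccati and Tudor \cite{PT} proved the theorem for Gaussian targets (see also \cite{CNPP}), and Nourdin and Rosi\'nski \cite{NR} for independent Gamma components. Tudor and Zurcher \cite{TZ} treated a Gamma component which is asymptotically independent of the others. Stein's method for Wishart laws was recently developed in \cite{BGORS}. Herry, Malicet and Poly \cite{HMP} and Assaad \cite{As} showed that every limit is a polynomial in possibly infinitely many Gaussian variables, but this description does not say which limits obey a Fourth Moment Theorem.

The purpose of this paper is to answer the question of \cite{KT} in every dimension. Let $F_m$ be a vector of multiple integrals of orders $p_1,\dots,p_d$, with Malliavin matrix $\Gamma(F_m)$. The criterion shared by the Gaussian and Gamma theorems is
\begin{equation}\label{crit}
\Gamma(F_m)-a(F_m)\longrightarrow0,
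\end{equation}
where the target $\mu$ is reversible for the generator $\sum a_{ij}\partial_i\partial_j-\sum p_ix_i\partial_i$.

Our first result (Theorem \ref{main}) concerns polynomial coefficients. Give $x_i$ the weight $p_i$, and suppose that $a_{ij}$ has weight less than $p_i+p_j$. Then convergence to $\mu$ is equivalent to (\ref{crit}), and also to the convergence of the mixed moments of weight at most $4\max p_i$. If $a$ is quadratic, the ordinary mixed moments of order at most four suffice. If $\mu$ has a density, the convergence holds in total variation. Moreover, the squared $L^2$ norm in (\ref{crit}) is bounded by a constant times the discrepancy of these moments (Theorem \ref{ineq}).

Our second result (Theorem \ref{class}) is a converse which assumes neither that $a$ is polynomial nor that $\mu$ has a density. The limits for which the Malliavin matrix is asymptotically a function of the vector are exactly the quotients of a finite-dimensional Gaussian measure by a partition into equidistant submanifolds. The orbits of any compact group of orthogonal matrices form such a partition, and there are many others. Each of these limits falls under the quadratic case of the first result once finitely many functions of the vector are added as coordinates. In this sense there is no further Fourth Moment Theorem based on (\ref{crit}).

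Equidistant partitions have not been listed in general, but we obtain explicit answers in three cases. For equal orders the targets come from Jordan algebras, and we get a four moments theorem for Wishart matrices. For $d=2$ they come from isoparametric hypersurfaces. For instance, for $m>0$ the law with density proportional to
\[
(x^3-y^2)^{(m-1)/2}e^{-x/2}\,1_{\{y^2<x^3\}}
\]
is, after centering, a limit of multiple integrals if and only if $m\in\{1,2,4,8\}$, and four moments then decide the convergence. Finally, for the characteristic polynomial of the Gaussian $\beta$-ensemble with at least four particles, Wiener chaos selects Dyson's three values $\beta=1,2,4$.

The proof of Theorem \ref{ineq} starts from the spectral idea of Ledoux \cite{Le} and of Azmoodeh, Campese and Poly \cite{ACP}, which we apply to the eigenfunctions of the target diffusion. The other proofs use the representation of limits from \cite{HMP,As} and the theory of Laplacian algebras of Mendes and Radeschi \cite{MR1,MR2}. These two theories are connected by Proposition \ref{structure}, which shows that only finitely many Gaussian variables can occur. Polynomial diffusions obtained as images of Laplace or Ornstein--Uhlenbeck operators are studied in \cite{BOZ,BZ}.

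The paper is organized as follows. Section 2 gathers the tools from Gaussian analysis, and Section 3 introduces the targets. In Section 4 we describe the algebras preserved by the Ornstein--Uhlenbeck operator. Section 5 contains the Fourth Moment Theorem and Section 6 its converse. Section 7 treats the three explicit cases.

\section{Preliminary: Wiener chaos and its limits}

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $\h$. We write $I_n$ for the multiple integrals, $D$ for the Malliavin derivative, and $\partial_\xi f=\langle Df,\xi\rangle$; see \cite{NPbook}. A \emph{Wiener polynomial} is a finite sum of multiple integrals. For a finite-dimensional subspace $U\subset\h$, we denote by $x_U$ the standard Gaussian vector of $U$ defined by $W$.

A \emph{weighted Wiener space} is given by an orthogonal decomposition $\h=\h_1\oplus\dots\oplus\h_\tau$. If $L_w$ and $D_w$ are the Ornstein--Uhlenbeck operator and the derivative in the variables of $\h_w$, we put
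\[
L=\sum_w wL_w,\qquad \Gamma(f,g)=\sum_w w\langle D_wf,D_wg\rangle .
\]
The space $\cC_k=\ker(L+k)$ is the closed span of the Wick products of total weight $k$, where $W(h)$ has weight $w$ for $h\in\h_w$. Let $\pi_k$ be the projection onto $\cC_k$ and $\cC_{\le k}=\cC_0\oplus\dots\oplus\cC_k$. The ordinary Wiener space is the case $\tau=1$, $\dim\h=\infty$, and $\cC_k$ is then the $k$th chaos.

In all cases $\cC_j\cC_k\subset\cC_{\le j+k}$, and $\Gamma$ is a derivation in each argument. For Wiener polynomials $f,g,F_1,\dots,F_d$ and a polynomial $\varphi$,
\begin{equation}\label{chain}
\E[\Gamma(f,g)]=-\E[fLg],\qquad
L\varphi(F)=\sum_i\partial_i\varphi(F)LF_i+\sum_{i,j}\partial_i\partial_j\varphi(F)\Gamma(F_i,F_j).
\end{equation}
In particular $2\Gamma(f,g)=L(fg)-fLg-gLf$. We identify $\h_w^{\odot2}$ with the symmetric Hilbert--Schmidt operators on $\h_w$. For two such operators,
\begin{equation}\label{jordan}
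\Gamma(I_2(B),I_2(B'))=2wI_2(BB'+B'B)+4w\tr(BB').
\end{equation}

Let $p=(p_1,\dots,p_d)$ be positive integers. A vector $F$ is \emph{of type $p$} if $F_i\in\cC_{p_i}$ for all $i$, and we write $\Gamma(F)=(\Gamma(F_i,F_j))_{i,j}$. Sequences $(F_m)$ are always defined on the ordinary Wiener space. A law is \emph{attainable with orders $p$} if it is the limit in distribution of a sequence of type $p$.

We recall some standard facts from \cite[Chapters V and VI]{J}. On $\cC_{\le k}$ all the $L^r$ norms, $r<\infty$, are equivalent, with constants depending only on $k$ and the exponents, and a tight sequence is bounded in each of them. A nonzero Wiener polynomial is almost surely nonzero. A bounded one is constant, and one with a finite absolute exponential moment has degree at most two.

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{NNP}}, and \cite{NPo} for $d=1$]\label{nnp}
For a vector $F$ of $d$ Wiener polynomials, the following are equivalent: $F$ has a density; $F_1,\dots,F_d$ are algebraically independent; $\E[\det\Gamma(F)]>0$. If a sequence $(F_m)$ of type $p$ converges in distribution and $\liminf_m\E[\det\Gamma(F_m)]>0$, then it converges in total variation.
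\end{theorem}

The first assertion also holds on a weighted space, since the weights do not change the rank of $\Gamma(F)$.

The next proposition is essentially due to \cite{HMP,As}. As we need to follow the Malliavin matrix, we include a proof, which uses the argument of \cite{As}.

\begin{prop}\label{rep}
\begin{enumerate}
\item Let $(F_m)$ be of type $p$ and bounded in $L^2$. There is a vector $G$ of type $p$ on a weighted Wiener space such that a subsequence of $(F_m,\Gamma(F_m))$ converges in distribution to $(G,\Gamma(G))$.
\item If $G$ is of type $p$ on a finite-dimensional weighted Wiener space, then its law is attainable with orders $p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Limits are taken along a fixed free ultrafilter. Let $\cS_k$ be the Hilbert space of the bounded sequences in the $k$th chaos, modulo those whose norm tends to zero. Products, expectations, $L$ and $\Gamma$ pass to $\cS=\bigoplus_k\cS_k$, and they are continuous in bounded degree by the equivalence of norms. A finite family in $\cS$ has a joint law, namely the limit of the laws of its representatives.

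For $k\ge1$, let $K_k\subset\cS_k$ be the orthogonal complement of all the $\pi_k(YY')$ with $Y\in\cS_r$, $Y'\in\cS_{k-r}$ and $0<r<k$. Let $Z\in K_k$ be represented by $I_k(f_m)$. For $0<r<k$, choosing almost maximizing kernels for each $m$ shows that
\[
\sup\{\langle f_m,g\otimes g'\rangle:\ g\in\h^{\odot r},\ g'\in\h^{\odot(k-r)},\ \|g\|=\|g'\|=1\}\longrightarrow0 .
\]
Hence $\|f_m\otimes_rg_m\|\to0$ for every bounded sequence of kernels $g_m$ of a fixed order at least $r$. By the product formula, $\Gamma(Z,Y)$ is constant for $Y\in K_j$ with $j\le k$. By symmetry and (\ref{chain}), $\Gamma(Z,Y)=k\E[ZY]$ for every $Y\in K=\bigoplus_j K_j$. For $Y_1,\dots,Y_s\in K$ we obtain $\E[Z\varphi(Y)]=\sum_i\E[ZY_i]\E[\partial_i\varphi(Y)]$. Thus $K$ is a Gaussian family, and $L$ acts on the polynomials in $K$ as the weighted operator for which $K_w$ has weight $w$.

By induction on $k$, the polynomials in $K$ which belong to $\cS_k$ are dense in $\cS_k$. Indeed, it suffices to approximate the elements $\pi_k(YY')$, and $\pi_k$ preserves the polynomials in $K$. Choose separable subspaces $\h_w\subset K_w$, $w\le\max p_i$, which suffice to approximate the components of $(F_m)$. By continuity, the Wiener polynomials over $\bigoplus\h_w$ embed isometrically into $\cS$, and the embedding preserves products, $L$ and joint laws. Let $G$ be the preimage of the class of $(F_m)$. A limit of laws along an ultrafilter is a subsequential limit, so (i) follows.

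(ii) Replace each coordinate $x_\alpha$ of weight $w$ by $Z_{m,\alpha}=(m\,w!)^{-1/2}\sum_{l\le m}I_w(e_{\alpha,l}^{\otimes w})$, where the $e_{\alpha,l}$ are orthonormal. Then $Z_m$ is asymptotically standard Gaussian, and $\Gamma(Z_m)$ tends to the diagonal matrix of the weights in every $L^r$. By (\ref{chain}), $(L+p_i)G_i(Z_m)\to0$ in $L^2$. Hence $G_i(Z_m)-\pi_{p_i}G_i(Z_m)\to0$ in $L^2$, and we take $F_{m,i}=\pi_{p_i}G_i(Z_m)$.
\end{proof}

\section{The target distributions}

Fix $p$. The \emph{weight} of a monomial $x^\alpha$ on $\R^d$ is $\sum p_i\alpha_i$, and the weight of a polynomial is the largest weight of its monomials.

\begin{definition}\label{adm}
A probability measure $\mu$ on $\R^d$ with moments of all orders is \emph{admissible of type $p$} if there is a symmetric matrix $a$ of polynomials, with $a_{ij}$ of weight less than $p_i+p_j$, such that
\begin{equation}\label{stein}
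p_i\int x_i\varphi\,d\mu=\sum_j\int a_{ij}\,\partial_j\varphi\,d\mu
\end{equation}
for all $i$ and all polynomials $\varphi$. If the $a_{ij}$ also have ordinary degree at most two, we call $\mu$ an admissible \emph{Pearson} law.
\end{definition}

The condition on the weights reflects the fact that $\Gamma(F_i,F_j)$ has order less than $p_i+p_j$. By (\ref{stein}), the operator
\[
A=\sum_{i,j}a_{ij}\partial_i\partial_j-\sum_ip_ix_i\partial_i
\]
is symmetric on the polynomials in $L^2(\mu)$. This expresses the reversibility of $\mu$ for the diffusion with drift $(-p_ix_i)_i$ and squared diffusion matrix $2a$; we shall use only the identity (\ref{stein}). Note that $(a,p)$ may be replaced by $(qa,qp)$ for any $q\in\N$.

\begin{lemma}\label{eigen}
Every polynomial of weight at most $k$ is a sum of polynomial eigenfunctions of $A$ with eigenvalues $0,-1,\dots,-k$. An eigenfunction with eigenvalue $-k$ has weight $k$. The relations $\int A\varphi\,d\mu=0$ determine all the moments of $\mu$.
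\end{lemma}

\begin{proof}
The operator $A+k$ maps the polynomials of weight at most $k$ to polynomials of weight less than $k$. Thus $A(A+1)\cdots(A+k)$ vanishes on them, and an eigenfunction of weight $k$ has eigenvalue $-k$. The eigenfunctions with $k=0$ are constant, and the others have integral zero.
\end{proof}

\begin{example}[Gaussian, Gamma and Wishart]\label{wishart}
A centered Gaussian law with covariance $C$, where $C_{ij}=0$ for $p_i\ne p_j$, is admissible with $a_{ij}=p_iC_{ij}$.

Let $S$ be a standard real $n\times n$ Wishart matrix with $\nu$ degrees of freedom, where $\nu\in\N$ or $\nu>n-1$. The law of $S-\nu I$ is an admissible Pearson law of type $(q,\dots,q)$, with
\[
a_{ij,kl}=\tfrac q2(\delta_{ik}S_{jl}+\delta_{il}S_{jk}+\delta_{jk}S_{il}+\delta_{jl}S_{ik}).
\]
For $\nu\in\N$, (\ref{stein}) is a Gaussian integration by parts. It extends to all $\nu$ because the moments are polynomials in $\nu$. The case $n=1$ is the centered Gamma law.
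\end{example}

\begin{example}[Dihedral laws]\label{dihedral}
Let $g\ge2$ be an integer and let $m_1,m_2>0$, with $m_1=m_2$ if $g$ is odd. Put $n=2+g(m_1+m_2)/2$ and $c=(m_2-m_1)/(m_1+m_2+2)$. Let $(r,\theta)$ have density proportional to
\[
r^{n-1}e^{-r^2/2}\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2),\qquad r>0,\quad0<\theta<\pi/g,
\]
and set $X_1=r^2-n$ and $X_2=r^g(\cos g\theta-c)$. This density is reversible for
\[
\partial_r^2+\Big(\frac{n-1}r-r\Big)\partial_r+\frac1{r^2}\Big[\partial_\theta^2+\frac g2\Big(m_1\cot\frac{g\theta}2-m_2\tan\frac{g\theta}2\Big)\partial_\theta\Big],
\]
and $X_1,X_2$ are eigenfunctions with eigenvalues $-2,-g$. The scalar products of their gradients in the plane are
\[
a_{11}=4r^2,\qquad a_{12}=2gX_2,\qquad a_{22}=g^2\big[(1-c^2)r^{2g-2}-2c\,r^{g-2}X_2\big].
\]
These are polynomials in $X$. Hence the law $\mu_{g,m_1,m_2}$ of $X$ is admissible of type $(2,g)$. It is a Pearson law for $g\le3$, and $\mu_{3,m,m}$ is the law displayed in the introduction.
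\end{example}

\begin{example}[Gaussian $\beta$-ensembles]\label{beta}
Let $n\ge2$ and $\beta>0$, and let $\lambda\in\R^n$ have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-|\lambda|^2/2}$. This law is reversible for Dyson's generator
\begin{equation}\label{dyson}
\mathcal A=\sum_i\partial_i^2+\beta\sum_{i<j}\frac{\partial_i-\partial_j}{\lambda_i-\lambda_j}-\sum_i\lambda_i\partial_i .
\end{equation}
For $P(t)=\prod_i(t-\lambda_i)$ we have $\partial_iP(t)=-P(t)/(t-\lambda_i)$, and therefore (compare \cite{BZ})
\[
\mathcal AP=-\frac\beta2P''+tP'-nP,\qquad
\sum_i\partial_iP(s)\,\partial_iP(t)=\frac{P'(s)P(t)-P(s)P'(t)}{t-s}.
\]
Let $h_k$ be the monic Hermite polynomials for the variance $\beta/2$, so that $-\frac\beta2h_k''+th_k'=kh_k$. Write $P=h_n+\sum_{k=1}^nX_kh_{n-k}$. The first formula gives $\mathcal AX_k=-kX_k$. The second shows that $a_{jk}=\langle\nabla X_j,\nabla X_k\rangle$ is quadratic in $X$.

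The leading part of $X_k$ is, up to sign, the $k$th elementary symmetric function of $\lambda$. So the weight of $a_{jk}$ is its degree in $\lambda$, which is at most $j+k-2$. Thus the law $\mu_{n,\beta}$ of $X$ is an admissible Pearson law of type $(1,2,\dots,n)$.
\end{example}

\section{Invariant algebras and Gaussian quotients}

Let $V$ be a finite-dimensional Euclidean space. An \emph{equidistant partition} of $V$ is a partition into closed, embedded, possibly disconnected smooth submanifolds, called leaves, such that $\{0\}$ is a leaf and the distance to any leaf is constant on every other leaf. These are the fibers of the infinitesimal manifold submetries of \cite{MR2}. A polynomial is \emph{basic} if it is constant on each leaf. We write $\Delta$ for the Laplacian.

\begin{theorem}[Mendes and Radeschi \cite{MR1,MR2}]\label{mr}
Taking basic polynomials gives a bijection between the equidistant partitions of $V$ and the unital subalgebras of $\R[V]$ which contain $|x|^2$ and are preserved by $\Delta$. These algebras are finitely generated and separate the leaves.
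\end{theorem}

Let now $V=V_1\oplus\dots\oplus V_\tau$, with coordinates $x=(x_1,\dots,x_\tau)$, be regarded as a weighted Wiener space. An equidistant partition is \emph{adapted} if every $|x_w|^2$ is basic. This is automatic when only one weight occurs. Let $\Delta_w$ be the Laplacian of $V_w$ and $\Theta_w=\langle x_w,\nabla\rangle$. Then
\begin{equation}\label{sl2}
\Theta_wf=\tfrac12\langle\nabla|x_w|^2,\nabla f\rangle,\qquad
\Delta_w\Theta_w-\Theta_w\Delta_w=2\Delta_w,\qquad L_w=\Delta_w-\Theta_w .
\end{equation}
An algebra preserved by $\Delta$ is closed under scalar products of gradients. Hence the basic algebra of an adapted partition is preserved by $\Theta_w$, $\Delta_w$, $L_w$ and $L$.

\begin{definition}
A law on $\R^d$ is a \emph{Gaussian quotient of type $p$} if it is the law of a vector $G$ of type $p$ on such a space $V$, where, for some adapted partition, the $G_i$ are basic and every basic polynomial is almost surely a Borel function of $G$.
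\end{definition}

In other words, observing $G$ is almost surely the same as observing the leaf of a standard Gaussian point of $V$. The following proposition shows that this structure appears by itself on an infinite-dimensional space.

\begin{prop}\label{structure}
Let $\cB$ be a unital algebra of Wiener polynomials on a weighted Wiener space. Assume that $L\cB\subset\cB$ and that, for some $r$, any $r+1$ elements of $\cB$ are algebraically dependent. Then there are finite-dimensional subspaces $V_w\subset\h_w$ such that $\cB$ is the algebra of basic polynomials of an adapted partition of $V=\bigoplus V_w$.
\end{prop}

\begin{proof}
The algebra $\cB$ is closed under $\Gamma$. It is also preserved by each $\pi_k$, which acts in bounded degree as a polynomial in $L$. Call a finite-dimensional subspace $U\subset\h_w$ \emph{radial} if $|x_U|^2\in\cB$.

\emph{Step 1. If $B\in\h_w^{\odot2}$ is nonnegative and $I_2(B^2)\in\cB$, then the range of $B$ is radial.} By (\ref{jordan}), $I_2(B^{2j})\in\cB$ for all $j\ge1$. Suppose that $B$ has distinct positive eigenvalues $b_1,\dots,b_{r+1}$, with unit eigenvectors $\xi_l$. The matrix
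\[
\partial_{\xi_l}I_2(B^{2j})=2b_l^{2j}W(\xi_l),\qquad1\le j,l\le r+1,
\]
is almost surely invertible by Vandermonde's formula. By Theorem \ref{nnp}, this contradicts the assumption on $\cB$. So the compact operator $B$ has finite rank. The projection onto its range is a polynomial in $B^2$ without constant term, which proves the claim.

\emph{Step 2. There is a largest radial subspace $V_w$ of $\h_w$.} The sum of two radial subspaces is radial, by Step 1 applied to the sum of the two projections. A chain $0\subsetneq U_1\subsetneq\dots\subsetneq U_s$ of radial subspaces gives, by differences, $s$ independent chi-squared variables in $\cB$. Therefore $s\le r$, and $V_w$ exists. We write $x_w=x_{V_w}$.

\emph{Step 3. The elements of $\cB$ depend on the variables of $\h_w$ only through $x_w$.} We argue by induction on $w$. Let $v<w$. By the induction hypothesis, $L_v=\Delta_v-\Theta_v$ on $\cB$. Since
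\[
\Gamma(|x_v|^2,f)=2v\,\Theta_vf,\qquad(L\Theta_v-\Theta_vL)f=2v\,\Delta_vf,
\]
the operators $\Theta_v$, $\Delta_v$ and $L_v$ preserve $\cB$. So does integration over $x_v$, which acts in bounded degree as a polynomial in $L_v$. Hence $\cB$ is preserved by the conditional expectation $\E_{\ge w}$ given the variables of weight at least $w$.

Let $f\in\cB\cap\cC_k$, and put $g=\pi_{2w}\E_{\ge w}[f^2]\in\cB$. The only ways to write $2w$ as a sum of weights at least $w$ are $w+w$ and $2w$. Thus $g=I_2(B)+W(h)$, with $B\in\h_w^{\odot2}$ and $h\in\h_{2w}$ ($h=0$ if $2w>\tau$). For a unit vector $\xi\in\h_w$, Gaussian integration by parts gives
\[
2\langle B\xi,\xi\rangle=\E[f^2(W(\xi)^2-1)]=2\E[(\partial_\xi f)^2]+2\E[f\,\partial_\xi^2f]=2\E[(\partial_\xi f)^2],
\]
because $\partial_\xi^2f\in\cC_{k-2w}$ is orthogonal to $f$. So $B\ge0$. Moreover $\Gamma(g,g)-4wI_2(B^2)$ is constant, so $I_2(B^2)\in\cB$. By Steps 1 and 2, the range of $B$ lies in $V_w$. Hence $\partial_\xi f=0$ for every $\xi\in\h_w$ orthogonal to $V_w$, which completes the induction.

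We now have $\cB\subset\R[V]$ and $|x_w|^2\in\cB$. The beginning of Step 3 shows that $\Delta=\sum_w\Delta_w$ preserves $\cB$. We conclude by Theorem \ref{mr}.
\end{proof}

Wiener polynomials need not be determined by their moments. The following corollary shows that this difficulty does not arise for our targets.

\begin{corollary}\label{det}
Let $G$ be a finite vector of Wiener polynomials on a weighted Wiener space. If $L$ preserves the algebra $\R[G]$, then the law of $G$ is determined by its moments.
\end{corollary}

\begin{proof}
By Proposition \ref{structure}, $G$ is a polynomial map on a finite-dimensional space $V$, and $|x|^2=\rho(G)$ for some polynomial $\rho$. Let $X$ have the same moments as $G$. Then $\rho(X)$ and $\rho(G)$ have the same chi-squared law $\gamma$. For each monomial $\varphi$, the functions $\E[\varphi(X)\mid\rho(X)=t]$ and $\E[\varphi(G)\mid\rho(G)=t]$ belong to $L^2(\gamma)$. They have the same scalar products with the polynomials in $t$, which are dense in $L^2(\gamma)$. So for $\gamma$-almost every $t$ the two conditional laws have the same moments. The conditional law of $G$ is carried by the image of a sphere, which is compact. Hence the conditional laws coincide.
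\end{proof}

\section{Extension of the Fourth Moment Theorem to admissible targets}

Throughout this section $\mu$ is admissible of type $p$, with matrix $a$. Let $\cQ$ be the smallest $A$-invariant vector space containing the polynomials of ordinary degree at most two. It contains $a_{ij}=\frac12(A+p_i+p_j)(x_ix_j)$. Let $\mathcal M$ be the set of the monomials occurring in products of two elements of $\cQ$, and define
\[
M(F)=\max_{x^\alpha\in\mathcal M}\Big|\E[F^\alpha]-\int x^\alpha d\mu\Big| .
\]
The set $\mathcal M$ contains the monomials of degree at most four, and all its elements have weight at most $4\max p_i$. In the Pearson case $A$ does not raise the ordinary degree, so $\mathcal M$ consists exactly of the monomials of degree at most four.

\begin{theorem}\label{ineq}
There is a constant $C$, depending only on $a$ and $p$, such that every vector $F$ of type $p$ satisfies
\[
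\E\big[|\Gamma(F)-a(F)|^2\big]\le C\,M(F).
\]
\end{theorem}

\begin{proof}
Write $M=M(F)$ and $R=\Gamma(F)-a(F)$, and let $\|\cdot\|$ be the $L^2$ norm. Constants may depend on the polynomials under consideration, but never on $F$. We have $2\|\Gamma(F_i,F_j)\|\le(p_i+p_j)\|F_iF_j\|$ and $a_{ij}\in\cQ$, so $\E|R|^2\le C(1+M)$. We may therefore assume $M\le1$. All the moments of $F$ are then bounded.

For $\varphi,\psi\in\cQ$, put
\begin{equation}\label{T}
T\varphi=L\varphi(F)-(A\varphi)(F)=\sum_{u,v}\partial_u\partial_v\varphi(F)R_{uv},\qquad
\Lambda(\varphi,\psi)=\E[\psi(F)\,T\varphi].
\end{equation}
In particular $T(x_ix_j)=2R_{ij}$.

\emph{Step 1. Spectral estimates.} Since $L$ is symmetric, $\Lambda(\varphi,\psi)-\Lambda(\psi,\varphi)$ is the expectation of $(\varphi A\psi-\psi A\varphi)(F)$. This polynomial has $\mu$-integral zero, so
\begin{equation}\label{sym}
|\Lambda(\varphi,\psi)-\Lambda(\psi,\varphi)|\le CM .
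\end{equation}
Let $\varphi\in\cQ$ satisfy $A\varphi=-k\varphi$. By Lemma \ref{eigen}, $\varphi(F)\in\cC_{\le k}$, and hence
\[
T\varphi=(L+k)\varphi(F)=\sum_{l<k}(k-l)\pi_l\varphi(F).
\]
It follows that
\begin{equation}\label{pos}
\|T\varphi\|^2\le k\Lambda(\varphi,\varphi),\qquad\Big\|\sum_{l<k}\pi_l\varphi(F)\Big\|\le\|T\varphi\| .
\end{equation}
Let $\psi\in\cQ$ be an eigenfunction of weight $k'\ge k$. Only the components of $\psi(F)$ of order less than $k'$ contribute to $\Lambda(\varphi,\psi)$, so $|\Lambda(\varphi,\psi)|\le\|T\varphi\|\|T\psi\|$. When $k'<k$ we first exchange $\varphi$ and $\psi$ by (\ref{sym}). Thus any two eigenfunctions in $\cQ$ satisfy
\begin{equation}\label{bil}
|\Lambda(\varphi,\psi)|\le\|T\varphi\|\,\|T\psi\|+CM .
\end{equation}

\emph{Step 2. A fourth moment identity.} By (\ref{chain}),
\[
p_i\E[F_i^2F_j^2]=\E[\Gamma(F_i,F_iF_j^2)]=\E[F_j^2\Gamma(F_i,F_i)]+2\E[F_iF_j\Gamma(F_i,F_j)].
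\]
By (\ref{stein}), the same identity holds under $\mu$ with $a$ in place of $\Gamma$. Therefore
\begin{equation}\label{cross}
|\Lambda(x_i^2,x_j^2)+2\Lambda(x_ix_j,x_ix_j)|\le CM .
\end{equation}

\emph{Step 3. A recursive bound.} List the unordered pairs $\{i,j\}$, with $i=j$ allowed, by increasing $p_i+p_j$. Among pairs with the same sum, put the diagonal ones first. Let $\varepsilon=\max_{u,v}\|R_{uv}\|$. Fix a pair with $p_i\le p_j$, put $k=p_i+p_j$, and let $\eta$ be the maximum of $\|R_{uv}\|$ over the preceding pairs, with $\eta=0$ if there are none.

By (\ref{T}), H\"older's inequality and the equivalence of norms, $\|T\psi\|\le C\varepsilon$ for $\psi\in\cQ$. If $\psi$ has weight less than $k$, only the pairs with $p_u+p_v<k$ occur in (\ref{T}), so $\|T\psi\|\le C\eta$.

Write $x_ix_j=\varphi+b$, where $\varphi,b\in\cQ$, $A\varphi=-k\varphi$, and $b$ has weight less than $k$. Expanding in eigenfunctions and using (\ref{bil}), we get $|\Lambda(b,\psi)|+|\Lambda(\psi,b)|\le C(M+\eta\varepsilon)$ for $\psi\in\cQ$. Together with (\ref{pos}), this gives
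\begin{equation}\label{rec}
4\|R_{ij}\|^2\le2k\Lambda(\varphi,\varphi)+2\|Tb\|^2\le2k\Lambda(x_ix_j,x_ix_j)+C(M+\eta\varepsilon).
\end{equation}
If $i=j$, then $|\Lambda(x_i^2,x_i^2)|\le CM$ by (\ref{cross}). If $i\ne j$, then $\{i,i\}$ precedes $\{i,j\}$, and every eigencomponent $\chi$ of $x_i^2$ satisfies $\|T\chi\|\le C\eta$. This is already known for the components of weight less than $2p_i\le k$, and it follows for the remaining one from $T(x_i^2)=2R_{ii}$. By (\ref{bil}), $|\Lambda(x_i^2,x_j^2)|\le C(M+\eta\varepsilon)$. In both cases (\ref{cross}) and (\ref{rec}) yield
\[
\|R_{ij}\|^2\le C(M+\eta\varepsilon).
\]

\emph{Step 4. Conclusion.} Let $\eta_s$ be the maximum of $\|R_{uv}\|$ over the first $s$ pairs. Then $\eta_0=0$ and $\eta_s^2\le C(M+\eta_{s-1}\varepsilon)$. We may assume $\varepsilon^2>M$. With $\theta=M/\varepsilon^2<1$, induction gives $\eta_s/\varepsilon\le C\theta^{2^{-s}}$. For $s=d(d+1)/2$ the left side equals $1$. Hence $\theta$ is bounded below by a positive constant, that is, $\varepsilon^2\le CM$.
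\end{proof}

We can now state the first main result.

\begin{theorem}\label{main}
Let $\mu$ be admissible of type $p$, and let $(F_m)$ be a sequence of vectors of multiple integrals of orders $p_1,\dots,p_d$. The following statements are equivalent.
\begin{enumerate}
\item $F_m$ converges to $\mu$ in distribution.
\item $M(F_m)\to0$. In the Pearson case, this means that the mixed moments of order at most four converge to those of $\mu$.
\item $\Gamma(F_m)-a(F_m)\to0$ in $L^2(\Omega)$.
\end{enumerate}
If $\mu$ has a density, they are also equivalent to convergence in total variation.

When they hold, $\mu$ is a Gaussian quotient. More precisely, it is the law of a vector $G$ of type $p$ which satisfies $\Gamma(G)=a(G)$ and generates the basic algebra of an adapted partition.
\end{theorem}

\begin{proof}
A tight sequence of type $p$ is bounded in every $L^r$, so (i) implies (ii). Theorem \ref{ineq} shows that (ii) implies (iii).

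Assume (iii). Put $\sigma_m=\max_i\|F_{m,i}\|^{1/p_i}$. For an index $i$ attaining this maximum, H\"older's inequality and the condition on the weight of $a_{ii}$ give
\[
p_i\sigma_m^{2p_i}=\E[\Gamma(F_{m,i},F_{m,i})]=\E[a_{ii}(F_m)]+o(1)\le C(1+\sigma_m)^{2p_i-1}.
\]
So $(F_m)$ is bounded in $L^2$. Apply Proposition \ref{rep} to an arbitrary subsequence. The limit $G$ satisfies $\Gamma(G)=a(G)$, and hence $L\varphi(G)=(A\varphi)(G)$ for every polynomial $\varphi$. Taking expectations and using Lemma \ref{eigen}, we see that $G$ has the moments of $\mu$. The same identity shows that $L$ preserves $\R[G]$. By Corollary \ref{det}, $G$ has law $\mu$. This proves (i), and Proposition \ref{structure} gives the last assertion.

If $\mu$ has a density, then $\E[\det\Gamma(F_m)]\to\int\det a\,d\mu=\E[\det\Gamma(G)]$. By Theorem \ref{nnp}, this limit is positive and the convergence holds in total variation.
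\end{proof}

\begin{remark}
For an admissible law which is not attainable, the theorem says that $M(F)$ is bounded away from zero on the vectors of type $p$. The next two sections show which laws are attainable.
\end{remark}

\section{Characterization of the limits satisfying the Malliavin criterion}

We now drop all the assumptions on $a$ and $\mu$. The measurability condition in the next lemma is the vector version of a hypothesis used in \cite[Section 4]{KT}.

\begin{lemma}\label{meas}
Let $G$ be of type $p$ on a weighted Wiener space, and assume that $\Gamma(G)$ is measurable with respect to the completed $\sigma$-field $\sigma(G)$. Then the algebra $\cB$ of all the $\sigma(G)$-measurable Wiener polynomials satisfies the hypotheses of Proposition \ref{structure}.
\end{lemma}

\begin{proof}
After renumbering, let $G'=(G_1,\dots,G_r)$ be a maximal algebraically independent subfamily of $G$. Each $G_j$ solves a polynomial equation with coefficients in $\R[G']$, whose leading coefficient is almost surely nonzero. So the conditional law of $G$ given $G'$ has finite support. The same is then true of any $f\in\cB$, and hence $(G',f)$ has no density.

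By Theorem \ref{nnp}, $Q(G',f)=0$ for a nonzero polynomial $Q$, which must involve its last variable. The Wiener polynomials form an integral domain, so $\cB$ has transcendence degree $r$.

Choose $Q$ of least degree in the last variable. Then $c=\partial_{r+1}Q(G',f)$ is a nonzero element of $\cB$, so $c\ne0$ almost surely. For every Wiener polynomial $g$,
\[
c\,\Gamma(f,g)=-\sum_{i\le r}\partial_iQ(G',f)\,\Gamma(G_i,g).
\]
The choice $g=G_j$ shows that $\Gamma(f,G_j)$ is $\sigma(G)$-measurable. The choice $g=f$ then shows the same for $\Gamma(f,f)$. Finally, apply $L$ to the relation $Q(G',f)=0$. In the expansion (\ref{chain}), every term other than $c\,Lf$ is $\sigma(G)$-measurable. Therefore $Lf\in\cB$.
\end{proof}

\begin{theorem}\label{class}
Let $\mu$ be any probability measure on $\R^d$, let $X$ have law $\mu$, and let $p\in\N^d$. The following statements are equivalent.
\begin{enumerate}
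\item There are a sequence $(F_m)$ of type $p$ and a Borel matrix-valued function $a$ such that $(F_m,\Gamma(F_m))$ converges in distribution to $(X,a(X))$.
\item $\mu$ is a Gaussian quotient of type $p$.
\item There is a finite vector $Y$ of Borel functions of $X$ such that the law of $(X,Y)$ is an admissible Pearson law of some type $(p,p')$ and is attainable with these orders.
\end{enumerate}
\end{theorem}

Statement (i) holds in particular if $F_m\to\mu$ in distribution and (\ref{crit}) holds in probability, for a function $a$ which is continuous $\mu$-almost everywhere.

\begin{proof}
Assume (i). Proposition \ref{rep} gives a vector $G$ with law $\mu$ and $\Gamma(G)=a(G)$. By Lemma \ref{meas} and Proposition \ref{structure}, the $\sigma(G)$-measurable Wiener polynomials are the basic polynomials of an adapted partition. This is (ii).

Assume (ii), and let $\cB$ be the basic algebra. If the coordinates of $V_w$ are given the weight $w$, then $\cC_{\le k}$ is the space of the polynomials on $V$ of weight at most $k$. The algebra $\cB$ is finitely generated and preserved by $\sum_w w\Theta_w$. So it has weighted homogeneous generators $u_1,\dots,u_s$ of positive weights, and $\cB\cap\cC_{\le k}$ is spanned by the monomials in $u$ of weight at most $k$.

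Let $\ell$ be a common multiple of the $p_i$ and of the weights of the $u_j$, and put $\kappa=(s+1)\ell$. We claim that every monomial in $u$ of weight at most $2\kappa$ is a product of two monomials of weight at most $\kappa$. Multiply it by a power of a formal variable $u_0$ of weight $1$, so that its weight becomes $2\kappa$. For each of the $s+1$ variables, group its occurrences into blocks of weight $\ell$. The ungrouped factors have total weight less than $\kappa$, so there are at least $s+1$ blocks. The product of $s+1$ blocks and the complementary factor both have weight $\kappa$. Setting $u_0=1$ proves the claim.

Complete $G$ to a finite family $\widehat G=(G_1,\dots,G_N)$, with $G_i\in\cB\cap\cC_{p_i}$, which spans $\cB\cap(\cC_1\oplus\dots\oplus\cC_\kappa)$. The element $\Gamma(G_i,G_j)=\frac12(L+p_i+p_j)(G_iG_j)$ of $\cB$ has weight less than $p_i+p_j\le2\kappa$. By the claim, it is a linear combination of products of two monomials whose weights $k_1,k_2\le\kappa$ satisfy $k_1+k_2<p_i+p_j$. A monomial of weight $k\le\kappa$ is an affine function of the $G_l$ with $p_l\le k$. Hence $\Gamma(G_i,G_j)=a_{ij}(\widehat G)$, where $a_{ij}$ has degree at most two and weight less than $p_i+p_j$.

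The identity (\ref{stein}) for the law of $\widehat G$ follows from (\ref{chain}), and this law is attainable by Proposition \ref{rep}. The added coordinates are basic, so they are Borel functions of $G$. This proves (iii).

Finally, assume (iii) and take a sequence which attains the law of $(X,Y)$. By Theorem \ref{main}, its first $d$ coordinates satisfy (i).
\end{proof}

\begin{remark}
The proof shows that every equidistant partition, with $V=V_q$ for any $q$, produces an attainable target which obeys the Fourth Moment Theorem. In particular this is true of the orbit space of every orthogonal representation of a compact group.
\end{remark}

\section{Three cases where the targets can be listed}

We begin with a lemma which will identify the space $V$ and the chaos orders from the law alone.

\begin{lemma}\label{chi}
Let $S$ be a Wiener polynomial on a weighted Wiener space, with law $\chi^2_\nu$ for some real $\nu>0$.
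\begin{enumerate}
\item We have $\nu\in\N$ and $S=|x_U|^2$ for a subspace $U\subset\h$ of dimension $\nu$.
\item A Wiener polynomial $f$ with $|f|\le CS^{k/2}$ is a homogeneous polynomial of degree $k$ on $U$.
\item If $S$ is a polynomial in a vector $G$ of type $p$ which depends only on $x_U$, then $U=\bigoplus_w(U\cap\h_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ has an exponential moment, we can write $S=\nu+\sum_j[b_j(N_j^2-1)+h_jN_j]$, where the $N_j$ are orthonormal in the first chaos. The logarithmic derivative of the Laplace transform gives the identity of meromorphic functions
\[
\frac\nu{1-2t}=\nu+\sum_j\Big[\frac{2tb_j^2}{1-2tb_j}+\frac{h_j^2\,t(1-tb_j)}{(1-2tb_j)^2}\Big].
\]
The absence of double poles forces $h_j=0$ whenever $b_j\ne0$. The simple poles show that there are exactly $\nu$ nonzero $b_j$, all equal to $1$. The remaining $h_j$ must then vanish. This proves (i).

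Given $x_U$, the variable $f$ in (ii) is a bounded Wiener polynomial of the other coordinates, so it does not depend on them. Its growth at zero and at infinity forces homogeneity.

In (iii) we have $U^\perp=\{\xi:\partial_\xi G=0\}$. If $\xi=\sum\xi_w$ with $\xi_w\in\h_w$, the variables $\partial_{\xi_w}G_i\in\cC_{p_i-w}$ are orthogonal. So $\xi\in U^\perp$ implies $\xi_w\in U^\perp$ for all $w$.
\end{proof}

\subsection{The case of equal orders}

For $p=(q,\dots,q)$, the condition on the weights says that $a$ is affine. The relation between quadratic basic polynomials and Jordan algebras was observed in \cite{MR0}.

\begin{theorem}\label{affine}
The admissible laws of type $(q,\dots,q)$ which are attainable with these orders are exactly the laws of
\[
\big(\langle h_i,N\rangle+\langle B_iN',N'\rangle-\tr B_i\big)_{1\le i\le d}.
\]
Here $N,N'$ are independent finite-dimensional standard Gaussian vectors, and the pairs $(h_i,B_i)$ span a product space $E\times J$, where $J$ is a space of symmetric matrices closed under $(B,B')\mapsto BB'+B'B$. If $q$ is odd, $J=0$.
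\end{theorem}

\begin{proof}
Take $G$ as in Theorem \ref{main}, and let $\cB=\R[G]$. By Lemma \ref{eigen}, $\cB\cap\cC_k=0$ unless $q$ divides $k$, and $\cB\cap\cC_q$ is the span of the $G_i$. If $V_w\ne0$, then $w\le q$, and $q$ divides $2w$ because $|x_w|^2\in\cB$. So $V=V_q\oplus V_{q/2}$, where the second term is absent for odd $q$. The space $\cB\cap\cC_q$ is preserved by $L_q$, so it splits into linear forms on $V_q$ and centered quadratic forms on $V_{q/2}$. The latter form a Jordan algebra by (\ref{jordan}).

Conversely, give $N$ the weight $q$ and $N'$ the weight $q/2$. By (\ref{jordan}), the matrix $\Gamma$ of the displayed vector is an affine function of that vector. Its law is therefore admissible, and it is attainable by Proposition \ref{rep}.
\end{proof}

\begin{corollary}
Let $F_m$ be symmetric $n\times n$ matrices with entries in the $q$th Wiener chaos, and let $S$ be as in Example \ref{wishart}. Then $F_m\to S-\nu I$ in distribution if and only if the mixed moments of order at most four converge to those of $S-\nu I$. Such a sequence exists if and only if $q$ is even and $\nu\in\N$.
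\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}. If the sequence exists, $q$ is even by Theorem \ref{affine}, and $\nu\in\N$ by Lemma \ref{chi} applied to $S_{11}$. The converse follows from Proposition \ref{rep}.
\end{proof}

\subsection{The case $d=2$}

A \emph{Cartan--M\"unzner polynomial} is a homogeneous polynomial $v$ of degree $g$ on $\R^n$ such that
\begin{equation}\label{cm}
|\nabla v|^2=g^2|x|^{2g-2},\qquad\Delta v=c_0|x|^{g-2}
\end{equation}
for a constant $c_0$. An isoparametric hypersurface of $S^{n-1}$ is a connected compact hypersurface with constant principal curvatures.

We use the following result of M\"unzner \cite{Mu}; see also \cite[Chapter 3]{CR}. Let $m_1,m_2>0$ and $n=2+g(m_1+m_2)/2$. Then (\ref{cm}) has a solution on $\R^n$ with $c_0=g^2(m_2-m_1)/2$ if and only if $S^{n-1}$ contains an isoparametric hypersurface with $g$ distinct principal curvatures, of multiplicities alternately $m_1$ and $m_2$. That algebras with two generators lead to (\ref{cm}) was noted in \cite{MR1}.

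\begin{theorem}\label{two}
\begin{enumerate}
\item Let $\mu$ be an admissible law of type $p$ on $\R^2$, with a density, and attainable with orders $p$. Up to a polynomial automorphism of $\R^2$, $\mu$ is the law of
\[
(N_1,N_2),\qquad(N_1,N_2^2+\dots+N_n^2)\qquad\text{or}\qquad(|N|^2,v(N)),
\]
where $N$ is standard Gaussian in $\R^n$ and $v$ is a Cartan--M\"unzner polynomial.
\item The law $\mu_{g,m_1,m_2}$ of Example \ref{dihedral} is attainable with some orders if and only if there is an isoparametric hypersurface with $g$ distinct principal curvatures and multiplicities $m_1,m_2$. The possible orders are then $(2q,gq)$, $q\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $G$ as in Theorem \ref{main}. Since $\mu$ has a density, $\cB=\R[G]$ is a polynomial ring in two variables, and $\dim V\ge2$. It is graded by the ordinary degree on $V$, because $\sum\Theta_w$ preserves it. The ideal $\mathfrak m$ of the elements vanishing at $0$ satisfies $\dim\mathfrak m/\mathfrak m^2=2$. So $\cB=\R[u,v]$ for homogeneous $u,v$ with $\deg u\le\deg v=g$, and $(u,v)$ is related to $G$ by a polynomial automorphism.

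Recall that $|x|^2\in\cB$. If $g=1$, we obtain the first law. If $\deg u=1<g$, then $g=2$, and we can take for $u$ a linear form of norm one and $v=|x|^2-u^2$. This gives the second law.

Otherwise we can take $u=|x|^2$. Comparing degrees in $\cB$, we find
\[
\Delta v=c_0u^{g/2-1},\qquad|\nabla v|^2=\alpha u^{g-1}+\alpha'u^{g/2-1}v,
\]
where $c_0=\alpha'=0$ for odd $g$. By Euler's identity, replacing $v$ by $v-\alpha'u^{g/2}/(2g^2)$ removes the last term. A rescaling then gives (\ref{cm}).

(ii) Suppose that the law is attainable with orders $p$, and take $G$ from Proposition \ref{rep}. By Lemma \ref{chi}, $G_1+n=|x_U|^2$ with $\dim U=n$, the variable $G_2$ is homogeneous of degree $g$ on $U$, and $U=\bigoplus(U\cap\h_w)$. Since $G_1\in\cC_{p_1}$, only one weight $q$ occurs in $U$. Thus $p=(2q,gq)$, and Theorem \ref{main} gives $\Gamma(G)=qa(G)$, with $a$ as in Example \ref{dihedral}. The homogeneous eigenfunction $G_2$ is harmonic. It follows that $v=G_2+c|x|^g$ solves (\ref{cm}) with $c_0=cg(g+n-2)=g^2(m_2-m_1)/2$.

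Conversely, given such a solution $v$, put $G=(|x|^2-n,\ v-c|x|^g)$ on $V=V_q=\R^n$. This vector is of type $(2q,gq)$ and satisfies $\Gamma(G)=qa(G)$. By Lemma \ref{eigen} and Corollary \ref{det} its law is $\mu_{g,m_1,m_2}$, and it is attainable by Proposition \ref{rep}.
\end{proof}

The possible multiplicities are known from the work of Cartan, M\"unzner, Abresch, Ferus--Karcher--M\"unzner and Stolz; see \cite{St} and \cite[Chapter 3]{CR}. They give the following list.

\begin{corollary}
Let $0<m_1\le m_2$. The law $\mu_{g,m_1,m_2}$ is a limit of multiple integrals if and only if $m_1,m_2$ are integers and one of the following holds:
\begin{enumerate}
\item $g=2$;
\item $g=3$ and $m_1=m_2\in\{1,2,4,8\}$;
\item $g=4$, and either $(m_1,m_2)\in\{(2,2),(4,5)\}$ or $2^{\phi(m_1-1)}$ divides $m_1+m_2+1$, where $\phi(l)$ counts the integers $1\le s\le l$ congruent to $0,1,2$ or $4$ modulo $8$;
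\item $g=6$ and $m_1=m_2\in\{1,2\}$.
\end{enumerate}
\end{corollary}

\subsection{The case of the Gaussian $\beta$-ensembles}

We use the theorem of Jordan, von Neumann and Wigner \cite{JNW}; see also \cite[Chapters IV and V]{FK}. A finite-dimensional real commutative algebra which is power-associative, and in which a sum of nonzero squares never vanishes, is a Euclidean Jordan algebra provided that only $0$ has square $0$. If it has rank $n$, then $n$ nonzero orthogonal idempotents $e_i$ whose sum is the unit give a Peirce decomposition $\bigoplus_i\R e_i\oplus\bigoplus_{i<j}U_{ij}$. Multiplication by $\sum t_ie_i$ acts on $U_{ij}$ as $(t_i+t_j)/2$. The algebra is simple exactly when all the $U_{ij}$ are nonzero. They then have a common dimension $\beta$, and for $n\ge2$ the possible values are
\begin{equation}\label{list}
\beta\in\{1,2,4\};\qquad\text{or }n=3,\ \beta=8;\qquad\text{or }n=2,\ \beta\in\N .
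\end{equation}

\begin{theorem}\label{threefold}
The law $\mu_{n,\beta}$ of Example \ref{beta} is attainable with some orders if and only if (\ref{list}) holds. The possible orders are then $(q,2q,\dots,nq)$, $q\in\N$. For these orders, convergence to $\mu_{n,\beta}$ in total variation is equivalent to the convergence of the mixed moments of order at most four.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{main}.

Assume (\ref{list}), and let $V=V_q$ be the corresponding simple algebra, with the scalar product $\tr(x\circ y)$. By \cite[Chapter VI]{FK}, the eigenvalues of a standard Gaussian element form the $\beta$-ensemble, and the Ornstein--Uhlenbeck operator acts on their symmetric functions as (\ref{dyson}). The $X_k$ are therefore polynomials on $V$ which belong to $\cC_{kq}$, and Proposition \ref{rep} applies.

Conversely, suppose that $\mu_{n,\beta}$ is attainable with orders $p$, and take $G$ from Proposition \ref{rep}. Let $\lambda_i$ be the roots of $h_n+\sum G_kh_{n-k}$. The power sums $s_k=\sum\lambda_i^k$ are polynomials in $G$.

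\emph{Step 1. The orders.} The variable $s_2$ has a chi-squared law, and $|s_k|\le ns_2^{k/2}$. By Lemma \ref{chi}, $s_2=|x_U|^2$, each $s_k$ is homogeneous of degree $k$ on $U$, and $U=\bigoplus(U\cap\h_w)$. The linear form $s_1=-G_1$ has weight $q=p_1$ and variance $n\ge2$. Up to a constant, $2G_2=s_1^2-|x_U|^2$. This has a nonzero component in $\cC_{2w}$ for every $w$ with $U\cap\h_w\ne0$. Hence $U\subset\h_q$ and $p_k=kq$.

Theorem \ref{main} now gives $\Gamma(G)=qa(G)$. On the open dense set $O\subset U$ where the roots are real and distinct, $\lambda_1<\dots<\lambda_n$ are smooth functions, and this identity becomes
\begin{equation}\label{orth}
\langle\nabla\lambda_i,\nabla\lambda_j\rangle=\delta_{ij}.
\end{equation}
Moreover, the Ornstein--Uhlenbeck operator of $U$ acts on the symmetric polynomials of $\lambda$ as (\ref{dyson}). In particular
\begin{equation}\label{lap}
\tfrac14\Delta s_4=3\sum_i\lambda_i^2+\beta\sum_{i<j}(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2).
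\end{equation}

\emph{Step 2. A Jordan product.} Fix $x\in O$ and put $e_i=\nabla\lambda_i(x)$. For $c\in\R^n$, the function $\sum c_i\lambda_i$ has a gradient of constant norm, so its gradient flow moves along straight lines with constant velocity. By (\ref{orth}), $\lambda$ moves with velocity $c$ along this flow. Thus $\lambda(y)=\lambda(x)+c$ for $y=x+\sum c_ie_i$ and small $c$. Differentiating in $c_i$ gives $\langle\nabla\lambda_i(y),e_i\rangle=1$. Both vectors have norm one, so $\nabla\lambda_i(y)=e_i$.

Define a commutative bilinear product on $U$ by $y\circ y=\frac13\nabla s_3(y)$. For $y$ as above, with $t=\lambda(y)$,
\[
y=\tfrac12\nabla s_2(y)=\sum_it_ie_i,\qquad y\circ y=\sum_it_i^2e_i .
\]
Since $t$ ranges over an open set, $e_i\circ e_j=\delta_{ij}e_i$. So every $x\in O$ lies in an associative subalgebra, and the product is power-associative by density. The constant vector $e=\nabla s_1=\sum e_i$ is a unit, and $\langle e,y\circ y\rangle=|y|^2$ on $U$. Hence a sum of squares vanishes only if each of the elements does, and $U$ is a Euclidean Jordan algebra. Its rank is $n$, because the points of $O$ have minimal polynomials of degree $n$.

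\emph{Step 3. The multiplicities.} The form $\langle y\circ z,z'\rangle$ is symmetric in its three arguments, being a multiple of the third derivative of $s_3$. Since $s_4(y)=|y\circ y|^2$, the Hessian of $s_4/4$ is $z\mapsto(y\circ y)\circ z+2y\circ(y\circ z)$. At $y=\sum t_ie_i$, the Peirce decomposition shows that its trace is
\[
3\sum_it_i^2+\sum_{i<j}(\dim U_{ij})(t_i^2+t_it_j+t_j^2).
\]
Comparison with (\ref{lap}) gives $\dim U_{ij}=\beta>0$ for all $i<j$. So $U$ is simple, and (\ref{list}) holds.
\end{proof}

\begin{remark}
For every integer $\beta\ge1$, the tridiagonal model of Dumitriu and Edelman \cite{DE} represents $\mu_{n,\beta}$ as the law of a polynomial map of finitely many Gaussian variables. So the exclusion of, say, $\beta=3$ for $n\ge3$ cannot be explained by the tail estimates for Wiener polynomials.
\end{remark}

\end{document}
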